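\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mB}{\bm{B}}
\newcommand{\mN}{\bm{N}}
\newcommand{\mQ}{\bm{Q}}
\newcommand{\mSigma}{\bm{\Sigma}}
\newcommand{\va}{\bm{a}}
\newcommand{\vb}{\bm{b}}

\begin{document}

\title{A Short Proof of the Gaussian\\ Common Information Dimension Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact distributed simulation of continuous sources may require infinitely many shared bits. The common information dimension counts the real numbers that must be shared when a further variable of finite entropy is available for free. Li, Hanna, Diggavi and Fragouli expressed this dimension through ranks of covariance matrices, for any number of jointly Gaussian vectors and linear common variables. Their proof combines a sequential elimination argument with Li and El Gamal's theorem on the common entropy of log-concave densities. In this paper, we give a short proof that needs neither. One choice of basis replaces the elimination argument. The finite-entropy variable is written down explicitly: it consists of the integer parts of the coordinates, and of Poisson counts that cancel the quadratic terms of the Gaussian density. The proof also identifies all the optimal linear common variables.
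\end{abstract}

\section{Introduction}

The amount of randomness that separate terminals must share in order to produce dependent outputs has been studied since the work of Wyner \cite{wyner}. It is one of several classical measures of common information \cite{gk,kumar,yutanbook}, all of which are counted in bits. For Gaussian sources that satisfy exact linear relations, no finite number of bits is enough. To compare such sources, Li, Hanna, Diggavi and Fragouli \cite{cid} introduced the \emph{common information dimension} (CID). Their main theorem states that, for jointly Gaussian vectors and linear common variables,
\begin{equation}\label{eq:main}
d(X_1,\ldots,X_n)=\sum_{i=1}^n\rank(\mSigma_{-i})-(n-1)\rank(\mSigma),
\end{equation}
where $\mSigma$ is the joint covariance matrix and $\mSigma_{-i}$ is the covariance matrix of all the sources except $X_i$.

A small example shows what \eqref{eq:main} counts. Let $X_1,X_2$ be independent standard Gaussian variables and let $X_3=X_1+X_2$. No two of the sources are linearly dependent, yet each is determined by the other two. A terminal has no freedom in a quantity that the other terminals determine, so all three values must be fixed by the shared randomness. This takes two real numbers, as \eqref{eq:main} predicts.

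In general, the lower bound comes from the same reasoning. The harder direction is to show that, once such quantities are shared, a variable of finite entropy removes all the remaining dependence. Our main observation is that this variable has a simple formula. On a unit cube, each cross term in the exponent of a Gaussian density can be cancelled by a Poisson variable whose mean is a product of two functions of one coordinate each.

{\bf Contributions.} The formula \eqref{eq:main} is due to \cite{cid}; what we add is the following.
\begin{itemize}
\item We show by a direct calculation that a variable of finite entropy makes the coordinates of a non-singular Gaussian vector conditionally independent. This replaces the use in \cite{cid} of the main theorem of \cite{lielgamal}.
\item We read off the rank formula and an optimal common variable from a single basis. The argument treats all $n$ at once, allows singular marginals, and uses no induction or conditional covariance matrices.
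\item We show that the optimal linear common variables are exactly the bases of one subspace. In particular, we recover the optimality of both constructions in \cite{cid}.
\end{itemize}

{\bf Paper organization.} Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:def} sets up the problem. Section~\ref{sec:main} contains the theorems and their proofs, and Section~\ref{sec:concl} concludes. The Appendix checks that the sequential algorithm of \cite{cid} is a special case of our construction.

\section{Related Work}\label{sec:related}

\subsection{Common Information}

Kumar, Li and El Gamal \cite{kumar} defined the common entropy of a pair of sources as the least entropy of a variable that makes them conditionally independent. Li and El Gamal \cite{lielgamal} showed that, for a log-concave density on $\mathbb{R}^k$, the common entropy of the coordinates exceeds their dual total correlation by at most $k^2\log e+9k\log k$. Their proof decomposes the region under the density into dyadic cubes, bounds the entropy of the decomposition through volumes of eroded sets, and applies entropy inequalities for log-concave densities. Han \cite{han} extended this approach to $\beta$-concave densities. For a pair of scalar Gaussian sources, the asymptotic rate of exact simulation was bounded by Yu and Tan \cite{yutan} and determined by Yu \cite{yu}. These results are quantitative, whereas \eqref{eq:main} requires only that the entropy be finite.

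The only earlier proof of \eqref{eq:main} that we know of is the one in \cite{cid}. It treats two sources first and then processes $n$ sources one at a time, using eight lemmas, a rank identity for conditional covariances, and the theorem of \cite{lielgamal}. We keep its overall plan, which is to share the linearly determined part and to handle the rest with finite entropy. Our vectors $Z_i$ are a basis-free version of those in \cite{cid}, and our Lemma~\ref{lem:converse} is a shortened form of its converse argument. No result of these papers is assumed below.

\subsection{Auxiliary Variables}

Removing interactions by conditioning on auxiliary variables is a standard method in statistical physics \cite{es}, and expanding each interaction in a power series underlies the random current representation \cite{aizenman}. The closest construction to ours is that of Zhang and De Sa \cite{zhang}, who used it to speed up Gibbs sampling. They attach to each factor $e^{\phi}$ of a density a Poisson variable whose mean is $\phi$ plus a constant, so that the exponential cancels. We use the same cancellation, but we shift $\phi$ by a function of one coordinate, chosen so that the mean factorizes. This is what yields conditional independence.

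\section{Notation and Definitions}\label{sec:def}

{\bf Notation.} Square brackets denote stacking of column vectors, and $d_Y$ is the number of entries of $Y$; empty vectors are allowed. Throughout, $X=[X_1,\ldots,X_n]$ is jointly Gaussian, and $X_{-i}$ is $X$ with $X_i$ deleted. Their covariance matrices are $\mSigma$ and $\mSigma_{-i}$. Means play no role, so we take them to be zero. We identify random variables that agree almost surely, and write $\spn(Y)$ for the vector space of linear combinations of the entries of $Y$. We call $Y$ a basis of a space if its entries form one. We set
\[
\sH=\spn(X),\qquad \sH_i=\spn(X_i),\qquad \sH_{-i}=\spn(X_{-i}),\qquad \sK=\bigcap_{i=1}^n\sH_{-i}.
\]
We use two standard facts about a vector $Y$ with entries in $\sH$ and covariance matrix $\mSigma_Y$.

\noindent{\bf Fact 1.} Since $\E[(\va^\top Y)^2]=\va^\top\mSigma_Y\va$, we have $\va^\top Y=0$ if and only if $\mSigma_Y\va=\bm 0$. Hence $\dim\spn(Y)=\rank(\mSigma_Y)$.

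\noindent{\bf Fact 2.} By orthogonal projection, every $\xi\in\sH$ can be written as $\va^\top Y+\eta$, where $\eta$ is a zero-mean Gaussian variable independent of $Y$.

\begin{definition}[\cite{cid}, for the class of linear functions]\label{def:cid}
A linear function $W$ of $X$ is \emph{admissible} if there is a discrete random variable $V$, jointly distributed with $X$, such that
\[
H(V)<\infty\qquad\text{and}\qquad X_1\indep\cdots\indep X_n\mid(V,W).
\]
The {\bf Common Information Dimension} $d(X_1,\ldots,X_n)$ is the minimum of $d_W$ over admissible $W$. An admissible $W$ that attains the minimum is \emph{optimal}.
\end{definition}

Only the countability of the alphabet of $V$ matters, since its values can be relabeled by integers to make $V$ one-dimensional.

\section{CID for Jointly Gaussian Random Variables}\label{sec:main}

\subsection{Main Results}

The two theorems below contain Theorems 1 and 2 of \cite{cid}. We begin with two sources.

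\begin{theorem}\label{thm:two}
For jointly Gaussian vectors $X_1,X_2$,
\[
d(X_1,X_2)=\rank(\mSigma_{X_1})+\rank(\mSigma_{X_2})-\rank(\mSigma).
\]
If $\mSigma_{X_1},\mSigma_{X_2}$ are non-singular and the rows of $\begin{bmatrix}\mN_1&-\mN_2\end{bmatrix}$ form a basis of the null space\footnote{The statement in \cite{cid} says ``row space'' here; its proof uses the null space.} of $\mSigma$, then $W=\mN_1X_1$ is optimal.
\end{theorem}

\begin{theorem}\label{thm:gen}
For jointly Gaussian vectors $X_1,\ldots,X_n$,
\[
d(X_1,\ldots,X_n)=\sum_{i=1}^n\rank(\mSigma_{-i})-(n-1)\rank(\mSigma).
\]
A linear function $W$ of $X$ is optimal if and only if it is a basis of $\sK$. Every output $Z$ of Algorithm~\ref{alg} is optimal.
\end{theorem}

\begin{algorithm}
\caption{Construction of an optimal common variable}\label{alg}
\begin{algorithmic}[1]
\State Choose subspaces $\sU_i\subseteq\sH_i$ with $\sH=\sU_1\oplus\cdots\oplus\sU_n$. (For instance, select a basis of $\sH$ among the entries of $X$, and let $\sU_i$ be spanned by those selected from $X_i$.)
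\State For each $i$, choose a basis $Z_i$ of $\sU_i\cap\sH_{-i}$ and extend it to a basis $[Z_i,T_i]$ of $\sU_i$.
\State Output $Z=[Z_1,\ldots,Z_n]$.
\end{algorithmic}
\end{algorithm}

The vector $W$ produced by \cite[Algorithm 1]{cid} is one of the possible outputs of Algorithm~\ref{alg}; see the Appendix.

\subsection{Proofs of Theorems~\ref{thm:two} and~\ref{thm:gen}}

We need one lemma for each direction. The first constructs $V$.

\begin{lemma}\label{lem:poisson}
Let $G\in\mathbb{R}^r$ be a zero-mean Gaussian vector with non-singular covariance matrix. There is a discrete $V$ with $H(V)<\infty$ such that the entries of $G$ are conditionally independent given $V$.
\end{lemma}

\begin{IEEEproof}
Write the density of $G$ as $c\exp(-g^\top\mQ g)$, with $\mQ=(q_{jk})$ symmetric. Split $G=M+F$ into its entrywise integer part $M\in\mathbb{Z}^r$ and fractional part $F\in[0,1)^r$. For $u\in[0,1)^r$ and $1\le j,k\le r$, define
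\begin{equation}\label{eq:rate}
\lambda_{jk}(u)=u_j\bigl(|q_{jk}|-q_{jk}u_k\bigr)\in\bigl[0,\,2|q_{jk}|\bigr].
\end{equation}
Given $G$, draw independent Poisson variables $L_{jk}$ with means $\lambda_{jk}(F)$, and let $V=(M,L)$.

The joint density of $(M,L,F)$ at $(m,\ell,u)$, with respect to counting measure in $(m,\ell)$ and Lebesgue measure in $u$, is
\begin{equation}\label{eq:joint}
c\,\exp\Bigl(-(m+u)^\top\mQ(m+u)-\sum_{j,k}\lambda_{jk}(u)\Bigr)\prod_{j,k}\frac{\lambda_{jk}(u)^{\ell_{jk}}}{\ell_{jk}!},
\end{equation}
where $0^0=1$. Since $\sum_{j,k}\lambda_{jk}(u)=\sum_{j,k}|q_{jk}|u_j-u^\top\mQ u$, the terms $u^\top\mQ u$ cancel and the exponent is affine in $u$. By \eqref{eq:rate}, each $\lambda_{jk}(u)^{\ell_{jk}}$ is a function of $u_j$ times a function of $u_k$. So for fixed $(m,\ell)$, the density \eqref{eq:joint} has the form $\prod_j\psi_j(u_j)$ on the cube $[0,1)^r$. The entries of $F$, and hence those of $G=M+F$, are therefore independent given $V$.

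For any integer-valued variable $J$, Gibbs' inequality with the probability mass function $t\mapsto 2^{-|t|}/3$ on $\mathbb{Z}$ gives $H(J)\le\log_2 3+\E|J|$. The variable $V$ has finitely many integer entries, with $\E|M_j|\le\E|G_j|+1$ and $\E L_{jk}\le 2|q_{jk}|$. Hence $H(V)<\infty$.
\end{IEEEproof}

The second lemma says that any linear function of one source that the other sources also determine linearly must be shared.

\begin{lemma}\label{lem:converse}
If $W$ is admissible, then $\sH_i\cap\sH_{-i}\subseteq\spn(W)$ for every $i$.
\end{lemma}

\begin{IEEEproof}
Take $V$ as in Definition~\ref{def:cid}, and let $\xi\in\sH_i\cap\sH_{-i}$. Then $\xi$ is both a function of $X_i$ and a function of $X_{-i}$, and these two vectors are independent given $(V,W)$. Thus $\E[\xi^2\mid V,W]=\E[\xi\mid V,W]^2$, so $\xi=\varphi(V,W)$ almost surely for a measurable function $\varphi$. Write $\xi=\va^\top W+\eta$ as in Fact 2. If $\eta\neq0$, then $\eta$ has no atoms and is independent of $W$. Summing over the countably many values $v$ of $V$, we would get
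\[
1=\Prob[\xi=\varphi(V,W)]\le\sum_v\Prob[\eta=\varphi(v,W)-\va^\top W]=0.
\]
Hence $\eta=0$, that is, $\xi\in\spn(W)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gen}]
With the notation of Algorithm~\ref{alg}, the vector $G=[Z,T_1,\ldots,T_n]$ is a basis of $\sH$. We claim that
\begin{equation}\label{eq:delete}
\text{deleting $T_j$ from $G$ leaves a basis of $\sH_{-j}$.}
\end{equation}
Indeed, $\sH_{-j}$ contains $\sU_i$ for all $i\ne j$, and it contains the entries of $Z_j$. Conversely, write $\xi\in\sH_{-j}$ as $\sum_i\xi_i$ with $\xi_i\in\sU_i$. Then $\xi_j=\xi-\sum_{i\neq j}\xi_i$ lies in $\sU_j\cap\sH_{-j}=\spn(Z_j)$. This proves \eqref{eq:delete}.

By \eqref{eq:delete} and Fact 1, $d_{T_j}=\rank(\mSigma)-\rank(\mSigma_{-j})$. Therefore
\[
d_Z=\rank(\mSigma)-\sum_{j=1}^n d_{T_j}=\sum_{j=1}^n\rank(\mSigma_{-j})-(n-1)\rank(\mSigma).
\]
Also by \eqref{eq:delete}, an element of $\sH$ lies in $\sH_{-j}$ exactly when its expansion in the basis $G$ does not involve $T_j$. So $Z$ is a basis of $\sK$. Moreover, $X_i$ is a linear function of $(Z,T_i)$, because its entries lie in $\sH_{-j}$ for every $j\ne i$.

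{\bf Upper bound.} By Fact 1, $G$ has a non-singular covariance matrix. Let $V$ be given by Lemma~\ref{lem:poisson}. The blocks $Z,T_1,\ldots,T_n$ are independent given $V$, so $T_1,\ldots,T_n$ are independent given $(V,Z)$. As $X_i$ is a function of $(Z,T_i)$, the same holds for $X_1,\ldots,X_n$. Thus $Z$ is admissible. So is every other basis of $\sK$, being an invertible linear function of $Z$.

{\bf Lower bound.} Let $W$ be admissible. The entries of $Z_i$ lie in $\sH_i\cap\sH_{-i}$, so Lemma~\ref{lem:converse} gives $\sK=\spn(Z)\subseteq\spn(W)$. Hence $d_W\ge d_Z$, with equality only if $W$ is a basis of $\sK$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:two}]
The formula is the case $n=2$ of Theorem~\ref{thm:gen}, where $\sK=\sH_1\cap\sH_2$. By Fact 1, $[\va,-\vb]$ lies in the null space of $\mSigma$ if and only if $\va^\top X_1=\vb^\top X_2$. So the linear map $[\va,-\vb]\mapsto\va^\top X_1$ sends this null space onto $\sK$, and it is injective when $\mSigma_{X_1},\mSigma_{X_2}$ are non-singular. Therefore $\mN_1X_1$ is a basis of $\sK$, and is optimal.
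\end{IEEEproof}

\section{Conclusions and Open Questions}\label{sec:concl}

We gave an elementary proof of the rank formula for the common information dimension of Gaussian vectors. Both parts of the shared randomness are explicit: the continuous part is a basis of $\sK$, and the discrete part consists of integer parts and Poisson counts. We did not revisit the G\'acs--K\"orner variant or the approximation results of \cite{cid}. We also made no attempt to minimize $H(V)$, and it would be interesting to know whether a variant of \eqref{eq:rate} can match the quantitative bound of \cite{lielgamal}. The extension of the formula to other function classes and to non-Gaussian sources, raised in \cite{cid}, is not addressed by our argument.

\appendix[The Sequential Construction]

The proofs above do not depend on this appendix. Its purpose is to show that Theorem~\ref{thm:gen} covers the particular optimizer given in \cite[Algorithm 1]{cid}, which we now recall. At stage $i$, all covariance matrices are conditioned on $X_1,\ldots,X_{i-1}$.\footnote{This follows Table II in the proof in \cite{cid}. The pseudocode there omits the conditioning in the null space step. The conditioning is needed, as the example $X_3=X_1+X_2$ of the Introduction shows.} Let
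\[
U_i=\mA_iX_i,\qquad Y_i=\mB_i[X_{i+1},\ldots,X_n],
\]
where the rows of $\mA_i$ and $\mB_i$ are bases of the row spaces of the conditional covariance matrices of $X_i$ and $[X_{i+1},\ldots,X_n]$, respectively. Let the rows of $\begin{bmatrix}\mN_i&\bar{\mN}_i\end{bmatrix}$ be a basis of the null space of the conditional covariance matrix of $[U_i,Y_i]$. The output is $W=[\mN_1U_1,\ldots,\mN_nU_n]$.

Put $\sH_{<i}=\spn([X_1,\ldots,X_{i-1}])$. By Fact 2, for any vector $Y$ with entries in $\sH$, the null space of its conditional covariance matrix is $\{\va:\va^\top Y\in\sH_{<i}\}$. The row space is a complement of this null space. Hence, modulo $\sH_{<i}$, the vector $U_i$ is a basis of $\sH_{<i}+\sH_i$ and the vector $Y_i$ is a basis of $\sH_{-i}$.

The first of these statements shows that the spaces $\sU_i=\spn(U_i)\subseteq\sH_i$ satisfy $\sH=\sU_1\oplus\cdots\oplus\sU_n$. The second shows that $\va^\top U_i\in\sH_{-i}$ if and only if $\va^\top U_i+\vb^\top Y_i\in\sH_{<i}$ for some $\vb$, and that this $\vb$ is unique. Thus $[\va,\vb]\mapsto\va^\top U_i$ is a linear bijection from the null space of the conditional covariance matrix of $[U_i,Y_i]$ onto $\sU_i\cap\sH_{-i}$. It follows that $\mN_iU_i$ is a basis of $\sU_i\cap\sH_{-i}$. So $W$ is an output of Algorithm~\ref{alg}, and it is optimal by Theorem~\ref{thm:gen}.

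\begin{thebibliography}{99}

\bibitem{wyner}
A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp. 163--179, 1975.

\bibitem{gk}
P.~G\'acs and J.~K\"orner, ``Common information is far less than mutual information,'' \emph{Problems of Control and Information Theory}, vol.~2, no.~2, pp. 149--162, 1973.

\bibitem{kumar}
G.~R. Kumar, C.~T. Li, and A.~El~Gamal, ``Exact common information,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014, pp. 161--165.

\bibitem{yutanbook}
L.~Yu and V.~Y.~F. Tan, ``Common information, noise stability, and their extensions,'' \emph{Foundations and Trends in Communications and Information Theory}, vol.~19, no.~2, pp. 107--389, 2022.

\bibitem{cid}
X.~Li, O.~Hanna, S.~Diggavi, and C.~Fragouli, ``Common information dimension,'' arXiv:2305.06469, 2023.

\bibitem{lielgamal}
C.~T. Li and A.~El~Gamal, ``Distributed simulation of continuous random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, pp. 6329--6343, 2017.

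\bibitem{han}
Y.~Han, ``Constrained functional value under general convexity conditions with applications to distributed simulation,'' arXiv:2001.06085, 2020.

\bibitem{yutan}
L.~Yu and V.~Y.~F. Tan, ``On exact and $\infty$-R\'enyi common informations,'' arXiv:1810.00295, 2018.

\bibitem{yu}
L.~Yu, ``Exact common information and exact channel synthesis for correlated Gaussian sources,'' arXiv:2608.26012, 2026.

\bibitem{es}
R.~G. Edwards and A.~D. Sokal, ``Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm,'' \emph{Phys. Rev. D}, vol.~38, pp. 2009--2012, 1988.

\bibitem{aizenman}
M.~Aizenman, ``Geometric analysis of $\phi^4$ fields and Ising models. Parts I and II,'' \emph{Commun. Math. Phys.}, vol.~86, pp. 1--48, 1982.

\bibitem{zhang}
R.~Zhang and C.~De~Sa, ``Poisson-minibatching for Gibbs sampling with convergence rate guarantees,'' in \emph{Advances in Neural Information Processing Systems}, 2019, arXiv:1911.09771.

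\end{thebibliography}

\end{document}
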